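\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Hd}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tg}{\widetilde\gamma}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\med}{med}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem*{remark}{Remark}

\title{Total variation denoising in crystalline anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine for which anisotropies the Rudin--Osher--Fatemi model turns piecewise constant images into images with polyhedral level sets. In the plane, for every polygonal Wulff shape and every datum piecewise constant on polygons, all level sets of the minimizer are polygons. The number of their sides is bounded independently of the level, of the values of the datum and of the regularization parameter. Consequently the minimizer is semialgebraic and is given by a finite algorithm. This range is exact: for any other planar anisotropy, and for every anisotropy in dimension three or more, some polyhedral datum produces a level set that is not polyhedral. We also prove that the stronger property known for the $l^1$ norm, preservation of piecewise constant functions on fine meshes by the model or by the total variation flow, holds if and only if the Wulff shape is a parallelotope.
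\end{abstract}

\tableofcontents

\section{Introduction}
The denoising model of Rudin, Osher and Fatemi \cite{ROF}, in the anisotropic form due to Esedo\=glu and Osher \cite{EO}, assigns to an image $u_0$ on a domain $\Omega\subset\R^N$ the solution $u$ of
\begin{equation}\label{rof}
\min_{u\in L^2(\Omega)}\ TV(u)+\frac1{2\lambda}\int_\Omega(u-u_0)^2\dd x,
\qquad TV(u)=\int_\Omega\varphi(-Du).
\end{equation}
The \emph{anisotropy} $\varphi$ is convex, positively 1-homogeneous and positive away from the origin. It need not be even. The model favours the geometry of the \emph{Wulff shape}
\[W=\{y\in\R^N: y\cdot p\le\varphi(p)\text{ for all }p\in\R^N\}.\]
A related method of denoising is the gradient flow
\begin{equation}\label{flow}
u_t\in-\partial TV(u),\qquad u|_{t=0}=u_0 .
\end{equation}

For the $l^1$ norm in the plane, where $W$ is a square, {\L}asica, Moll and Mucha \cite{LMM} proved that data piecewise constant on a rectangular grid give solutions to \eqref{rof} and \eqref{flow} that are piecewise constant on the same grid. Both problems thereby become finite. Kirisits, Setterqvist and Scherzer \cite{KSS} extended the statement about \eqref{rof} to all dimensions, and \cite{KS} contains the resulting error estimates. These results require the $l^1$ anisotropy and a datum aligned with it. The last section of \cite{LMM} raises the question of other anisotropies and proposes the hexagon, with the honeycomb tiling, as the next case.

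Here we consider all anisotropies and all dimensions $N\ge2$. We obtain three results.
\begin{itemize}
\item Let $N=2$, let $W$ be any polygon and let $u_0$ be constant on the cells of any finite family of lines. Then the level sets of the solution to \eqref{rof} are polygons with a bounded number of sides. The bound depends only on $W$ and on the lines. The solution is a semialgebraic function of the point, of $\lambda$ and of the values of $u_0$ (Theorem~\ref{main}).
\item In all remaining cases, that is, if $W$ is not a polytope or if $N\ge3$, the characteristic function of a suitable polyhedral set yields a level set that is not polyhedral (Theorem~\ref{sharp}). For crystalline anisotropies in dimension $N\ge3$, the $l^1$ norm included, it is not even semialgebraic.
\item Arbitrarily fine spaces of piecewise constant functions that are preserved by \eqref{rof}, or by \eqref{flow}, exist if and only if $W$ is a parallelotope (Theorem~\ref{rigid}). Nothing is assumed about the shape of the cells.
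\end{itemize}
Thus the finite reduction of \eqref{rof} extends to the hexagon, while preservation of piecewise constancy does not.

Let us outline the planar argument. A level set of $u$ minimizes the anisotropic perimeter plus the integral of a piecewise constant function $g$. Short pieces of its boundary are monotone paths in coordinates attached to a vertex of $W$. All such paths with given endpoints have the same anisotropic length, so $g$ alone selects the right one. It could conceivably be a staircase that crosses the discontinuities of $g$ very many times. We exclude this by showing that no two parallel steps join the same pair of cells. It remains to count the places where the boundary passes from one vertex of $W$ to the next. Each of them uses up a length of order $1/|g|$ within a distance of order $1/|g|$ from a corner of a cell. The size of $g$ therefore drops out of the count.

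In three dimensions the steps of a staircase are replaced by families of parallel segments. These can link up into a spiral, which reproduces a single crease at infinitely many scales. This is the mechanism behind Theorem~\ref{sharp}.

Planar sets with bounded crystalline curvature were studied by Ambrosio, Novaga and Paolini \cite{ANP} and recently by Kim \cite{Kim}. Under some restrictions on $W$, the local monotonicity of the boundary is contained in these works, and our turning edges are the regular edges of \cite{Kim}. For a general bounded $g$ the monotone parts can be curved, so no finiteness follows from there. Polyhedrality of minimizers is known for crystals of small mass, which are close to $W$, by the work of Figalli and Maggi \cite{FM} and of Figalli and Zhang \cite{FZ}.

The loss of piecewise constancy is a form of facet bending. For convex sets it is described in \cite{BNP,CCMN}; see also \cite[Example~4]{LMM}. It is known as well that piecewise constant functions on a periodic mesh impose an anisotropy of their own \cite{CKP,CIW}. Theorem~\ref{rigid} can be read as a converse to the averaging argument of \cite{KSS}.

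The paper is arranged as follows. Section~\ref{prelim} fixes the notation and recalls standard facts. Sections~\ref{paths} and~\ref{curv} treat the auxiliary problems for paths and for sets, and section~\ref{mini} applies them to \eqref{rof}. Section~\ref{steps} concerns preservation of piecewise constancy, and section~\ref{higher} higher dimensions. Two examples and some conclusions close the paper.

\section{Notation and preliminaries}\label{prelim}

\subsection{The anisotropic total variation and perimeter}
Throughout, $N\ge2$ and $\Omega\subset\R^N$ is a bounded connected Lipschitz domain. We write $|E|$ for the Lebesgue measure and usually identify sets that differ by a null set. The precise meaning of $TV$ is
\[TV(v)=\sup\Big\{\int_\Omega v\dv z\dd x:\ z\in C^1_c(\Omega,\R^N),\ z(x)\in W\Big\}.\]
We put $\Per(E)=TV(\chi_E)=\int_{\partial^*E\cap\Omega}\varphi(\nu^E)\dd\Hd^{N-1}$, where $\nu^E$ is the outer normal. We use freely the lower semicontinuity of $TV$, strict approximation by smooth functions, the coarea formula and the inequality
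\begin{equation}\label{submod}
\Per(E\cup F)+\Per(E\cap F)\le\Per(E)+\Per(F),
\end{equation}
see \cite{AB,AFP}. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Grids, step functions and semialgebraic sets}
A set is \emph{polyhedral} if it is a finite union of finite intersections of half-spaces. Bounded polyhedral subsets of the plane are \emph{polygons}. A \emph{step function} is a function of bounded variation that takes finitely many values.

A \emph{grid} is a finite nonempty family $G$ of lines in the plane, with arbitrary directions. Their intersection points are the \emph{vertices} of $G$, and the components of $\R^2\setminus\bigcup G$ are its \emph{cells}. We say that $\Omega$ is \emph{subordinate} to $G$ if $\partial\Omega\subset\bigcup G$. In this case $PC(G)$ is the finite dimensional space of functions on $\Omega$ that are constant on cells. We extend them by zero outside $\Omega$.

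A set is \emph{semialgebraic} if it is a finite Boolean combination of sets given by polynomial inequalities, and a function is semialgebraic if its graph is. We need two facts from \cite{BCR}. By the Tarski--Seidenberg theorem, a set defined from semialgebraic sets by a first order formula is semialgebraic. Moreover, the domain of a semialgebraic function has a finite partition into connected semialgebraic analytic manifolds on which the function is analytic, and the partition can be chosen compatible with finitely many given semialgebraic sets.

\subsection{Level sets of the minimizer}
For $g\in L^\infty(\Omega)$ and $E\subset\Omega$ let
\[\J_g(E)=\Per(E)+\int_Eg\dd x.\]
The next two lemmas are standard, cf.\ \cite{Ch,CCMN}. We recall the proofs since $\varphi$ is not assumed to be even.

\begin{lemma}\label{levels}
Let $u$ solve \eqref{rof} with $u_0\in L^\infty(\Omega)$. Let $s\in\R$ and $g=(s-u_0)/\lambda$. Then $\{u>s\}$ and $\{u\ge s\}$ minimize $\J_g$, and every minimizer lies between them.
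\end{lemma}
\begin{proof}
The function $\xi=(u_0-u)/\lambda$ belongs to $\partial TV(u)$. Hence $\int\xi v\le TV(v)$ for all $v$, with equality for $v=u$, and $\int\xi=0$. By the coarea formula, $\Per(E)=\int_E\xi$ for $E=\{u>s\}$ and a.e.\ $s$. By lower semicontinuity this holds for $\{u>s\}$ and $\{u\ge s\}$ and every $s$. Both sets therefore minimize both summands in
\[\J_g(E)=\Big(\Per(E)-\int_E\xi\dd x\Big)+\frac1\lambda\int_E(s-u)\dd x .\]
Any other minimizer must minimize the second summand, too.
\end{proof}

\begin{lemma}\label{barrier}
Let $E$ minimize $\J_g$. If $B=x+rW\subset\Omega$ and $g<-N/r$ a.e.\ in $B$, then $B\subset E$. If $B=x-rW\subset\Omega$ and $g>N/r$ a.e.\ in $B$, then $|B\cap E|=0$.
\end{lemma}
\begin{proof}
In the first case the field $y\mapsto(y-x)/r$ shows that $\Per(F)\ge\frac Nr|F|$ for $F\subset B$, with equality for $F=B$. By \eqref{submod}, $\J_g(E\cup B)\le\J_g(E)+\int_{B\setminus E}(g+N/r)$, so $|B\setminus E|=0$. The second case follows by passing to complements.
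\end{proof}

\subsection{Planar paths}\label{planar}
Let $N=2$ and let $W$ be a polygon. A \emph{path} is a Lipschitz map $\gamma\colon[0,1]\to\R^2$. Denoting by $\perp$ the clockwise rotation by a right angle, we put
\[\ell(\gamma)=\int_0^1|\dot\gamma|\dd t,\qquad \ell_\varphi(\gamma)=\int_0^1\varphi(\dot\gamma^\perp)\dd t .\]
We write $\ell_\varphi(\gamma\cap\Omega)$ if the last integral is restricted to $\gamma^{-1}(\Omega)$. The maximal straight pieces of a polygonal path are its \emph{edges}.

For a vertex $w$ of $W$ let $\T_w=\{\tau: w\cdot\tau^\perp=\varphi(\tau^\perp)\}$. These cones cover the plane. Each $\T_w$ is spanned by two vectors parallel to the sides of $W$ at $w$. We call the coordinates in this basis \emph{$w$-coordinates}; in them $\T_w$ is the first quadrant. If $\tau$ has $w$-coordinates $\tau_1,\tau_2$, with negative parts $\tau_1^-,\tau_2^-$, then estimating $\varphi$ from below by means of the two vertices adjacent to $w$ gives
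\begin{equation}\label{excess}
\varphi(\tau^\perp)\ge w\cdot\tau^\perp+c\,(\tau_1^-+\tau_2^-).
\end{equation}
A path is \emph{$w$-monotone} if $\dot\gamma\in\T_w$ a.e., and \emph{monotone} if this holds for some $w$. Every $w$-monotone path from $p$ to $q$ satisfies $\ell_\varphi(\gamma)=w\cdot(q-p)^\perp$.

Given two paths $\gamma,\tg$ with the same endpoints, $\omega$ will always denote the winding number of the loop formed by $\tg$ and the reverse of $\gamma$. It is an integer valued $BV$ function vanishing outside the convex hull of the loop. The measure $-D\omega$ is the difference of the measures $\dot{\tg}{}^\perp\dd t$ and $\dot\gamma^\perp\dd t$, carried by the two paths. The area formula for the affine homotopy between the paths yields
\begin{equation}\label{homotopy}
\int|\omega|\dd x\le\big(\ell(\gamma)+\ell(\tg)\big)\max|\gamma-\tg|.
\end{equation}

Let $E\subset\Omega$ have finite perimeter. By \cite[Corollary~1]{ACMM}, the reduced boundary of $E$ in $\R^2$ is, up to $\Hd^1$-null sets, a disjoint union of countably many rectifiable Jordan curves. They can be oriented so that $\dot\gamma^\perp$ points in the direction of $\nu^E$. Intersect each curve with $\Omega$ and take the closures of the components. We call the resulting curves the \emph{arcs} of $E$. An arc is either a closed curve in $\Omega$ or a \emph{cross-cut}, which lies in $\Omega$ except for its two, possibly equal, endpoints on $\partial\Omega$.

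\section{Monotone paths in a grid}\label{paths}
In this section and the next two, $N=2$, $W$ is a polygon and $G$ is a grid of $n$ lines.

\begin{defn}
Let $g$ be constant on the cells of $G$. A $w$-monotone path $\gamma$ is \emph{stable} if there is $\eps>0$ such that $\int g\omega\dd x>0$ for every $w$-monotone path $\tg$ with the same endpoints and $0<\int|\omega|\dd x<\eps$.
\end{defn}

\begin{lemma}\label{stable}
A stable path is polygonal and has at most $100n^4$ edges. Each edge lies on a line of $G$ or is parallel to a side of $W$.
\end{lemma}
\begin{proof}
We work in $w$-coordinates. Changing the sign of $g$ if necessary, we may regard $\omega$ as $1$ between the paths where $\tg$ is above $\gamma$, and $-1$ where it is below.

\smallskip\noindent\emph{Step 1. Subdivision.}
Let $G'$ consist of the vertical lines through the vertices of $G$ and of those lines of $G$ that do not have a finite positive slope. It has at most $n^2$ members, and each meets $\gamma$ in a connected set. So $\gamma$ splits into at most $n^2$ horizontal or vertical segments and at most $n^2+1$ open subpaths, each contained in a cell of $G'$. Fix such a subpath $\sigma$ and its cell $U$. It suffices to prove the assertion for $\sigma$ with the bound $41n^2$.

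The set $U$ is convex. The lines of $G$ that meet it have positive slopes and do not cross in $U$. They divide $U$ into at most $n+1$ open convex sets and $n$ chords. We call these at most $3n$ convex sets \emph{faces}.

\smallskip\noindent\emph{Step 2. Local structure.}
Let $R\subset U$ be a coordinate square of area less than $\eps$ and let $p,q\in\sigma\cap R$. The part of $\sigma$ between $p$ and $q$ is the unique minimizer, among monotone paths from $p$ to $q$, of the integral of $g$ below the path. The two extreme competitors are the \emph{upper corner}, which is first vertical and then horizontal, and the \emph{lower corner}.

If $R$ meets no line of $G$, one of the corners is a minimizer, and both are if $g=0$ in $R$. Thus, off the lines, $\sigma$ is locally a horizontal or vertical segment, an upper corner (only if $g<0$) or a lower corner (only if $g>0$). Successive corners of a staircase are of opposite kinds. Therefore each component of $\sigma\setminus\bigcup G$ has at most two edges.

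Now let $R$ meet exactly one line $L$ and let $p,q\in L$. Denote by $g_+,g_-$ the values of $g$ above and below $L$, and by $A$ the area between $[p,q]$ and either corner. A monotone path from $p$ to $q$ encloses areas $A_+$ above $L$ and $A_-$ below it. Its excursions from $L$ lie in similar triangles based on disjoint parts of $[p,q]$, so $A_++A_-\le A$. Its cost relative to $[p,q]$ is
\[g_+A_+-g_-A_-\ge A\min\{0,g_+,-g_-\}.\]
Hence $[p,q]$ or one of the corners is a minimizer. We apply this to the first and the last point of $\sigma\cap L\cap R$. It follows that $\sigma$ is locally polygonal, and that its edges are horizontal, vertical or contained in lines of $G$.

\smallskip\noindent\emph{Step 3. Counting.}
Call an edge \emph{inner} if both its endpoints belong to $\sigma$. Let $[p,q]$ be a horizontal inner edge, with $p$ on the left, and let $x\in[p,q]$. We may leave the preceding edge at height $\delta$ below $p$, run horizontally and then go up to $x$. Letting $\delta\to0$ in the stability condition we obtain
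\begin{equation}\label{partial}
\int_{[p,x]}g\dd\Hd^1\le0\qquad\text{for all }x\in[p,q].
\end{equation}

Suppose that $[p_0,q_0]$ and a later edge $[p_1,q_1]$ are horizontal inner edges such that $p_0,p_1$ lie in one face and $q_0,q_1$ lie in one face. Put $p_t=(1-t)p_0+tp_1$ and $q_t=(1-t)q_0+tq_1$. The horizontal segments $[p_t,q_t]$, $0\le t\le1$, pass through the same faces in the same order, and their intersections with the lines of $G$ depend affinely on $t$. So do the integrals of $g$ from $p_t$ to these points and to $q_t$. Hence \eqref{partial} holds for every $[p_t,q_t]$.

For small $t>0$ the edge following $[p_0,q_0]$ meets $[p_t,q_t]$ at a point $x_t$. If that edge is vertical, this is because $q_t$ is not to the left of $q_0$. Otherwise it lies on a line of $G$ which contains $q_0$ and therefore $q_1$, and then $x_t=q_t$. Replace the part of $\sigma$ between $p_0$ and $x_t$ by $[p_0,p_t]\cup[p_t,x_t]$. The new path is monotone and lies above $\sigma$. If $h>0$ is the difference in height of the two edges, then
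\[\int g\omega\dd x=h\int_0^t\int_{[p_r,x_r]}g\dd\Hd^1\dd r\le0,\]
which contradicts stability.

Consequently there are at most $9n^2$ horizontal inner edges. The same holds for vertical ones, by symmetry. At most two edges are not inner, and no two slanted edges are adjacent. In total there are at most $2(18n^2+2)+1\le41n^2$ edges.
\end{proof}

\section{Prescribed curvature problems in polygonal geometry}\label{curv}
Let $\Omega$ be subordinate to $G$. Let $g\in PC(G)$ be such that $\J_g$ has a \emph{unique} minimizer $E$. Constants in this section depend on $W$ and $G$ but not on $g$. (Only finitely many domains are subordinate to $G$.)

Different arcs of $E$ may touch. The first lemma allows us to vary each of them as if the others were absent.

\begin{lemma}\label{replace}
There is $c_0>0$ with the following property. Let $\gamma$ be a subarc of an arc of $E$ and let $\tg$ be any path in $\R^2$ with the same endpoints. Put $A=\{\omega\ne0\}\cap\Omega$ and suppose that $|g|\le M$ a.e.\ in $A$ and $(1+M^2)|A|\le c_0$. Then
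\[\ell_\varphi(\gamma)\le\ell_\varphi(\tg\cap\Omega)+\int_\Omega g\omega\dd x,\]
and the inequality is strict if $|A|>0$.
\end{lemma}
\begin{proof}
The integer valued function $v=\chi_E+\omega$ satisfies
\[TV(v)\le\Per(E)-\ell_\varphi(\gamma)+\ell_\varphi(\tg\cap\Omega).\]
By the coarea formula,
\[TV(v)+\int_\Omega gv\dd x=\J_g(\{v\ge1\})+\sum_{k\ge2}\J_g(\{v\ge k\})
+\sum_{k\le-1}\Big(\Per(\{v>k\})-\int_{\{v\le k\}}g\dd x\Big).\]
The sets $\{v\ge k\}$, $k\ge2$, and $\{v\le k\}$, $k\le-1$, lie in $A$. If $B$ is one of them, then by the relative isoperimetric inequality the corresponding term is at least $c|B|^{1/2}-M|B|$. For small $c_0$ this is positive unless $|B|=0$. Hence $TV(v)+\int gv\ge\J_g(E)$. By uniqueness of $E$, equality forces $v=\chi_E$ in $\Omega$.
\end{proof}

\begin{lemma}\label{arcs}
Every monotone subarc of an arc of $E$ is stable, and every sufficiently short subarc is monotone. In particular, each arc is polygonal and any two consecutive edges form a monotone path.
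\end{lemma}
\begin{proof}
Let $\gamma$ be a $w$-monotone subarc and $\tg$ a $w$-monotone competitor with $\int|\omega|>0$. Then $\ell_\varphi(\tg\cap\Omega)\le\ell_\varphi(\gamma)$. The region between the paths borders on interior points of $\gamma$, so $|A|>0$. Stability follows from Lemma~\ref{replace}.

Now let $\gamma$ be any subarc, from $p$ to $q$. Choose $w$ with $q-p\in\T_w$ and put, in $w$-coordinates,
\[\delta=\int_0^1(\dot\gamma_1^-+\dot\gamma_2^-)\dd t,\qquad
\tg_i(t)=\min\Big\{q_i,\max_{[0,t]}\gamma_i\Big\}.\]
Then $\tg$ is a $w$-monotone path from $p$ to $q$ with $\ell(\tg)\le C\ell(\gamma)$ and $|\gamma-\tg|\le C\delta$. If $\gamma$ is short, then \eqref{excess}, Lemma~\ref{replace} and \eqref{homotopy} give
\[c\delta\le\ell_\varphi(\gamma)-\ell_\varphi(\tg)\le C\|g\|_\infty\,\ell(\gamma)\,\delta .\]
Thus $\delta=0$ once $\ell(\gamma)\le c/(1+\|g\|_\infty)$. The last assertion now follows from Lemma~\ref{stable}.
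\end{proof}

The length scale in this proof depends on $g$. The next result does not.

\begin{thm}\label{sides}
There is a number $K=K(W,G)$ such that the arcs of $E$ have at most $K$ edges in total. Each edge lies on a line of $G$ or is parallel to a side of $W$.
\end{thm}
\begin{proof}
The second assertion follows from Lemmas~\ref{stable} and~\ref{arcs}.

\smallskip\noindent\emph{Step 1. Density.}
Let $B$ be a disc of radius $r$. Replacing $E$ by $\{g<0\}$ inside $B$ does not increase $\int_Eg$, so it cannot decrease the perimeter. The new boundary in $\overline B$ lies on $\partial B$ and on the lines of $G$. Hence
\begin{equation}\label{density}
\Hd^1(\partial^*E\cap\Omega\cap B)\le Cr .
\end{equation}
In particular, the total length of the arcs is at most $C$.

\smallskip\noindent\emph{Step 2. Confinement.}
For a cell $Q\subset\Omega$ let $g_Q$ be the value of $g$ in $Q$. Let $Z_Q$ be the closure of the set of points of the open set $Q$ that lie on arcs. We claim that if $g_Q\ne0$, then every point of $Z_Q$ is within distance $C/|g_Q|$ of a vertex of $Q$.

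Put $r=3/|g_Q|$. A point of the convex polygon $Q$ that is within distance $\varrho$ of the lines of two different sides is within distance $C\varrho$ of a vertex. So if $x\in Q$ is farther than $Cr$ from all vertices, then $Q$ coincides with an open half-plane in the disc of centre $x$ and radius $2r\operatorname{diam}W$. It follows that $x$ is interior to a translate of $rW$ contained in $Q$, and likewise for $-rW$. By Lemma~\ref{barrier}, $\chi_E$ is a.e.\ constant near $x$, so no arc passes through $x$. This proves the claim.

Let $c_1\in\,]0,1]$ be a small constant, fixed in the next two steps. Call a subarc $\gamma$ \emph{heavy} if, for some cell $Q$, it meets $Z_Q$ and $|g_Q|\,\ell(\gamma)\ge c_1$. Such a subarc has length at least $c_1/|g_Q|$ inside the disc of radius $C/|g_Q|$ about one of the vertices of $Q$. By \eqref{density},
\begin{equation}\label{heavy}
\text{a family of non-overlapping heavy subarcs has at most } C/c_1 \text{ members.}
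\end{equation}

\smallskip\noindent\emph{Step 3. Cross-cuts.}
Let $\gamma$ be a cross-cut whose length $\ell$ is below a small constant. Its endpoints are joined by a path $\tg$ in $\partial\Omega$ of length at most $C\ell$. The support of $\omega$ has diameter at most $C\ell$, so it contains no cell. As $\omega$ is constant on each cell missed by $\gamma$, it vanishes there. We may therefore take for $M$ in Lemma~\ref{replace} the largest $|g_Q|$ among the cells met by $\gamma$, or $0$ if there are none. If $M\ell<c_1$, that lemma and \eqref{homotopy} give
\[c\ell\le\ell_\varphi(\gamma)\le CM\ell^2\le Cc_1\ell,\]
which is false for small $c_1$. Thus short cross-cuts are heavy. By \eqref{heavy} and Step~1 there are at most $C$ cross-cuts.

\smallskip\noindent\emph{Step 4. Turning edges.}
Call an edge $e$ \emph{turning} if it has a predecessor and a successor in its arc and the three edges do not form a monotone path. By Lemma~\ref{arcs}, the first two directions then lie in a cone $\T_w$ and the last two in a different cone $\T_{w'}$. The linear function $\tau\mapsto(w-w')\cdot\tau^\perp$ is positive on the direction of the predecessor, zero on that of $e$ and negative on that of the successor. So both neighbours lie on the same side of the line of $e$.

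Move this line a distance $\delta$ to that side and let it cut off the ends of the two neighbours. This reduces $\ell_\varphi$ by $|w-w'|\delta$. Using Lemma~\ref{replace} and letting $\delta\to0$, we get $|w-w'|\le\int_e|g|\dd\Hd^1$, with the trace of $g$ taken from that side. Hence some cell $Q$ that adjoins a piece of $e$ from that side satisfies $|g_Q|\,\ell(e)\ge|w-w'|\ge c_1$.

If $e$ is not on a line of $G$, then it meets $Q$. If it is on a line of $G$ and contains no vertex of $G$, then both neighbours enter $Q$, so the endpoints of $e$ lie in $Z_Q$. In both cases $e$ is heavy. Of the remaining turning edges there are at most two for each vertex of $G$ and each line through it. By \eqref{heavy}, there are at most $C$ turning edges.

\smallskip\noindent\emph{Step 5. Conclusion.}
Let $e_1,\dots,e_k$ be consecutive edges which do not form a monotone path, and let the sequence be minimal with this property. Then $k\ge3$, and the directions of $e_2,\dots,e_{k-1}$ belong to two different cones $\T_w$, hence to a single ray. So $k=3$ and $e_2$ is turning. It follows that every closed arc has a turning edge, and that deleting the turning edges splits the arcs into at most $C$ monotone paths. By Lemmas~\ref{stable} and~\ref{arcs}, each of these has at most $100n^4$ edges.
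\end{proof}

\section{The minimization problem with polygonal datum}\label{mini}

\begin{thm}\label{main}
Let $W$ be a polygon, let $\Omega\subset\R^2$ be subordinate to a grid $G$ and let $K=K(W,G)$ be as in Theorem~\ref{sides}. For $u_0\in PC(G)$ and $\lambda>0$ let $u$ be the solution to \eqref{rof}.
\begin{itemize}
\item[(1)] For every $s\in\R$ the sets $\{u>s\}$ and $\{u\ge s\}$ are polygons. The boundary of each in $\Omega$ is covered by $K$ segments, which lie on lines of $G$ or are parallel to sides of $W$.
\item[(2)] There is a semialgebraic function $U\colon\Omega\times PC(G)\times\,]0,\infty[\,\to\R$ such that $u=U(\cdot,u_0,\lambda)$ a.e., for all $u_0$ and $\lambda$.
\item[(3)] Up to finitely many points and analytic arcs, $\Omega$ is a finite union of open sets on each of which $u$ is either constant, or analytic with nonzero gradient normal to a fixed side of $W$.
\end{itemize}
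\end{thm}
\begin{proof}
For all but countably many $s$ we have $|\{u=s\}|=0$, and then (1) follows from Lemma~\ref{levels} and Theorem~\ref{sides}. Any other set $\{u>s\}$ or $\{u\ge s\}$ is a monotone limit of such level sets. Along a subsequence the $K$ segments converge. Off the limit segments the limit characteristic function is locally constant. This proves (1).

Let $a=(a_1,\dots,a_K)$ be nonconstant affine functions on the plane. Their zero lines and the lines of $G$ cut $\Omega$ into open convex polygons, labelled by sign vectors in $\{+,-\}^{K+n}$. For a set $I$ of sign vectors let $E(a,I)$ be the closure in $\Omega$ of the union of the polygons with labels in $I$. The parameters $a$ split into finitely many semialgebraic sets on which the arrangement of lines has a fixed combinatorial type. On each of them the vertices are rational functions of $a$. Areas are polynomials in the vertices, and a side $[p,q]$ contributes $\max_ww\cdot(q-p)^\perp$ to the perimeter. Therefore
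\[(a,s,u_0,\lambda)\mapsto\J_{(s-u_0)/\lambda}(E(a,I))\]
is semialgebraic for each $I$. Define
\begin{equation}\label{formula}
U(x,u_0,\lambda)=\sup\big\{s:\ x\in E(a,I)\text{ for some pair }(a,I)\text{ minimizing }\J_{(s-u_0)/\lambda}(E(a,I))\big\}.
\end{equation}
This function is semialgebraic by the Tarski--Seidenberg theorem. By (1), the set $\{u\ge s\}$ has a representative $E_s$ of the form $E(a,I)$. For sets of this form, inclusion up to null sets is true inclusion. Lemma~\ref{levels} thus gives $U(x,u_0,\lambda)=\sup\{s:x\in E_s\}$. The sets $E_s$ decrease, so the supremum may be taken over rational $s$, and it equals $u(x)$ a.e. It is finite everywhere since $u$ is bounded. This proves (2).

Finally, partition $\Omega$ compatibly with $G$ into finitely many connected analytic manifolds on which $u$ is analytic. Refine the partition so that, on each open piece, $\nabla u$ vanishes identically or nowhere. In the second case the level curves are analytic arcs, and by (1) they are parallel to sides of $W$. By continuity their direction is the same throughout the piece.
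\end{proof}

\begin{remark}
Once $K$ is known, quantifier elimination turns \eqref{formula} in finitely many steps into a description of $U$ by polynomial inequalities. One description serves all $\lambda>0$ and all values of the datum. In particular, the regularization paths $\lambda\mapsto U(x,u_0,\lambda)$ are piecewise algebraic, with a number of pieces bounded independently of $x$ and $u_0$. We make no claim about the efficiency of this procedure.
\end{remark}

\section{Preservation of step functions}\label{steps}
We return to an arbitrary anisotropy in $\R^N$ and ask when nonconstant pieces, like those in Theorem~\ref{main}(3), can be avoided.

\begin{lemma}\label{corner}
Let $E\Subset\Omega$ be a polyhedral set of positive measure. Suppose that, for some $\kappa$, we have $\Per(E)\le\Per(F)+\kappa|E\setminus F|$ for all $F\subset E$. Then $W$ is a polytope. If $E$ is a parallelotope, then $W$ is a parallelotope with the same facet normals.
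\end{lemma}
\begin{proof}
We represent $E$ as a finite union of closed convex polytopes with interior. For a dense set of unit vectors $\nu$, the function $x\mapsto\nu\cdot x$ attains its maximum over $E$ at a single point $v$, a vertex of the convex hull of $E$. Near $v$ the set $E$ is a cone that contains no line. So the outer normals $\nu_i$ of its facets at $v$ span $\R^N$.

For small $\delta$ the cap $E\cap\{\nu\cdot(x-v)>-\delta\}$ has volume $O(\delta^N)$, a base of area $\alpha\delta^{N-1}$ and lateral facets of areas $\alpha_i\delta^{N-1}>0$. The divergence theorem gives $\alpha\nu=\sum\alpha_i\nu_i$. Removing the cap and letting $\delta\to0$ gives $\sum\alpha_i\varphi(\nu_i)\le\alpha\varphi(\nu)$. Take $y\in W$ with $y\cdot\nu=\varphi(\nu)$. Then $\sum\alpha_i(\varphi(\nu_i)-y\cdot\nu_i)\le0$, so $y\cdot\nu_i=\varphi(\nu_i)$ for all $i$. Thus $y=y_v$ depends only on $v$, and $W$ is the convex hull of the finitely many points $y_v$.

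If $E$ is a parallelotope with normals $\pm n_i$, the points $y_v$ are all the vertices of the parallelotope $\{y:-\varphi(-n_i)\le y\cdot n_i\le\varphi(n_i)\}$, which contains $W$.
\end{proof}

\begin{lemma}\label{box}
Let $P\subset\Omega$ be a closed parallelotope, let $u_0=\chi_P$ and let $\lambda$ be small enough. Let $u$ solve \eqref{rof}. If $\{u>\frac12\}$ is polyhedral, then $W$ is a polytope. If $u$ is a step function, then $W$ is a parallelotope with the same facet normals as $P$.
\end{lemma}
\begin{proof}
Choose $r>0$ so small that $P$ contains a translate of $rW$, and that each $x\notin P$ within distance $r$ of $P$ is interior to a translate of $-rW$ contained in $\Omega\setminus P$. Let $\lambda<r/(4N)$ and $s\in[\frac14,\frac34]$. By Lemmas~\ref{levels} and~\ref{barrier}, the set $E_s=\{u>s\}\cap P$ has positive measure and lies at a positive distance from the rest of $\{u>s\}$. So it minimizes $\Per(F)-\kappa|F|$ among subsets of $P$, where $\kappa=(1-s)/\lambda$. The first assertion follows from Lemma~\ref{corner}.

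If $u$ is a step function, one set $E$ is such a minimizer for two values $\kappa_1<\kappa_2$. Let $x\in P$ and $\kappa_1/\kappa_2<t<1$. By scaling, $F=x+t(E-x)$ is a minimizer for the value $\kappa_1/t$ among subsets of $x+t(P-x)\subset P$. We compare $F$ with $E\cap F$, and $E$ with $E\cup F$ for the value $\kappa_2$. Adding the two inequalities and using \eqref{submod}, we get $(\kappa_2-\kappa_1/t)|F\setminus E|\le0$. By iteration, $x+t^k(E-x)\subset E$ for all $k$. Thus $E$ has positive upper density at every point of $P$, whence $E=P$. Now apply Lemma~\ref{corner}.
\end{proof}

We say that a space $V$ of functions is \emph{preserved} by \eqref{rof}, or by \eqref{flow}, if data in $V$ give solutions in $V$ for all $\lambda>0$, or for all $t>0$.

\begin{thm}\label{rigid}
For an anisotropy in $\R^N$ the following conditions are equivalent.
\begin{itemize}
\item[(a)] $W$ is a parallelotope.
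\item[(b)] For some domain $\Omega$ and some closed parallelotope $P\subset\Omega$, the solution to \eqref{rof} with $u_0=\chi_P$ is a step function for arbitrarily small $\lambda$.
\item[(c)] There are Lipschitz domains $\Omega_1\subset\Omega_2\subset\dots$ with bounded union, and finite dimensional spaces $V_k$ of step functions on $\Omega_k$ preserved by \eqref{rof}, such that the $L^2(\Omega_k)$ distance from $f$ to $V_k$ tends to zero for every linear function $f$.
\item[(d)] Condition (c) holds with \eqref{flow} in place of \eqref{rof}.
\end{itemize}
\end{thm}

The approximation property holds whenever $V_k$ consists of all functions constant on the cells of a mesh whose size tends to zero. The domains are allowed to vary so that they can be unions of cells.

\begin{proof}
Assume (a). We follow the averaging idea of \cite{KSS}. After a linear change of variables, $\varphi(p)=\sum_i\varphi(p_ie_i)$. Let $\Omega$ be a box divided into boxes by coordinate hyperplanes, and let $\Pi$ be the operator of averaging over them. Suppose that two boxes $R,R'$ follow each other in the direction $e_i$ and share the facet $F$. For smooth $v$,
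\[\Hd^{N-1}(F)\,(\Pi v|_{R'}-\Pi v|_R)=\int_{R\cup R'}\theta\,\partial_iv\dd x,\]
where $\theta$ is the hat function of $x_i$ that equals $1$ on $F$ and $0$ on the two opposite facets. For fixed $i$ these weights add up to at most $1$. Hence $TV(\Pi v)\le TV(v)$, and by approximation this holds for all $v$. If $\Pi u_0=u_0$, then $\Pi$ does not increase the fidelity term either, so $\Pi u=u$. The flow is a limit of iterates of \eqref{rof}. This gives (b), (c) and (d).

Lemma~\ref{box} shows that (b) implies (a). It remains to deduce (a) from (c) or (d).

\smallskip\noindent\emph{Step 1. Projections.}
Let $\Pi_k$ be the orthogonal projection of $L^2(\Omega_k)$ onto $V_k$. Then, in $\Omega_k$,
\begin{equation}\label{proj}
TV(\Pi_kv)\le TV(v).
\end{equation}
This is a classical invariance criterion \cite[Chapter~IV]{Br}; we recall the argument. Put $u_0=\Pi_kv$. In case (c), the subgradient $(u_0-u)/\lambda$ at $u$ belongs to $V_k$, so
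\[TV(v)\ge TV(u)+\lambda^{-1}\langle u_0-u,v-u\rangle=TV(u)+\lambda^{-1}\|u_0-u\|^2 .\]
In case (d) we get in the same way $TV(v)\ge TV(u(t))+\frac12\frac{\mathrm d}{\mathrm dt}\|u(t)-u_0\|^2$, which we average over $]0,t[$. Letting $\lambda\to0$ or $t\to0$ and using lower semicontinuity, we obtain \eqref{proj}.

\smallskip\noindent\emph{Step 2. The limit distribution of jumps.}
Let $\Omega=\bigcup\Omega_k$ and let $X_k\colon\Omega_k\to\R^N$ be the componentwise projection of the identity map. It is a step function, so $DX_k=d_k\otimes\nu_k\,|DX_k|$ with unit vectors $d_k,\nu_k$. Applying \eqref{proj} to $v=-p\cdot x$, we find
\[\int\varphi\big((p\cdot d_k)\nu_k\big)\dd|DX_k|\le\varphi(p)|\Omega|\qquad\text{for all }p\in\R^N.\]
In particular the measures $|DX_k|$ have bounded mass. Along a subsequence, their images under $x\mapsto(x,d_k(x),\nu_k(x))$ converge weakly$^*$ to a finite measure $m$ on $\Omega\times\mathbb S^{N-1}\times\mathbb S^{N-1}$. Since $X_k$ tends to the identity, $\int\theta(x)(p\cdot d)\nu\dd m=p\int\theta\dd x$ for $\theta\in C_c^\infty(\Omega)$. Let $\mu$ be the marginal of $m/|\Omega|$ in the variables $(d,\nu)$. Then
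\begin{equation}\label{mu}
\int(p\cdot d)\nu\dd\mu=p,\qquad\int\varphi\big((p\cdot d)\nu\big)\dd\mu\le\varphi(p)\qquad\text{for all }p.
\end{equation}

\smallskip\noindent\emph{Step 3. The case of equality.}
Let $\varphi$ be differentiable at $p$ and put $y=\nabla\varphi(p)$. Then $y\in W$ and $y\cdot p=\varphi(p)$. The continuous function $\varphi((p\cdot d)\nu)-(p\cdot d)\,y\cdot\nu$ of $(d,\nu)$ is nonnegative, so by \eqref{mu} it vanishes on the support of $\mu$. By the first formula in \eqref{mu}, this support contains points $(d^i,\nu^i)$, $i=1,\dots,N$, with linearly independent $\nu^i$. Hence
\[\nabla\varphi(p)\cdot\nu^i=\begin{cases}\varphi(\nu^i)&\text{if }p\cdot d^i>0,\\-\varphi(-\nu^i)&\text{if }p\cdot d^i<0.\end{cases}\]
In each open cone cut out by the hyperplanes $p\cdot d^i=0$, the gradient $\nabla\varphi$ is therefore a.e.\ equal to one vertex of the parallelotope
\[\widehat W=\{y:-\varphi(-\nu^i)\le y\cdot\nu^i\le\varphi(\nu^i)\text{ for all }i\}\supset W.\]
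So $\varphi$ is linear on the closure of each cone. If the $d^i$ were linearly dependent, these closures would contain a line through the origin, which contradicts the positivity of $\varphi$. Thus all $2^N$ sign patterns occur, all vertices of $\widehat W$ belong to $W$, and $W=\widehat W$.
\end{proof}

\section{The case $N\ge3$}\label{higher}
We can now show that the hypotheses of Theorem~\ref{main} on $N$ and $W$ are necessary.

\begin{thm}\label{sharp}
Suppose that $W$ is not a polytope or that $N\ge3$. Then there are an open convex polytope $\Omega$, a polyhedral set $B$ and $\lambda>0$ such that, for the solution $u$ to \eqref{rof} with $u_0=\chi_B$, the set $\{u>\frac12\}$ is not polyhedral. If $W$ is a polytope and $N\ge3$, they can be chosen so that this set does not agree a.e.\ with any semialgebraic set.
\end{thm}
\begin{proof}
If $W$ is not a polytope, use Lemma~\ref{box}. Let then $W$ be a polytope and $N\ge3$. We first construct the level set, then the datum, and finally a vector field that proves minimality. Indices $j$ are taken modulo $3$, and $\med$ denotes the median of three numbers.

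\smallskip\noindent\emph{Step 1. Coordinates.}
Fix a vertex $w$ of $W$ and its normal cone $\mathcal N=\{n:n\cdot w=\varphi(n)\}$. Choose three edges of $W$ that issue from $w$, in directions $-d_0,-d_1,-d_2$. Each $\mathcal N\cap d_{j+2}^\perp$, where $d^\perp$ now denotes the orthogonal hyperplane, is a facet of $\mathcal N$. Pick $n_j$ in its relative interior. Then $n_j\cdot d_j>0$, $n_j\cdot d_{j+1}>0$ and $n_j\cdot d_{j+2}=0$, so the matrix $(n_j\cdot d_k)$ has positive determinant. Every point can thus be written uniquely as
\[x=x_0d_0+x_1d_1+x_2d_2+y,\qquad y\in Y=\{n_0,n_1,n_2\}^\perp .\]
For $N=3$ the variable $y$ is absent.

Consider the product of the three ratios $(n_j\cdot d_j)/(n_j\cdot d_{j+1})$. Moving $n_0$ slightly, we make it different from $1$. Exchanging the labels of two edges inverts it, so we may assume that it equals $a^3$ with $a>1$. After multiplying the $d_j$ and $n_j$ by positive factors, we have
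\[n_j\cdot x=ax_j+x_{j+1}.\]
Put $\rho=a^2$ and $d=d_0+d_1+d_2$.

\smallskip\noindent\emph{Step 2. The surface.}
Let $\Xi\subset Y$ be a closed cube. Let $\beta(t,y)$ be a nonzero continuous function with finitely many affine pieces, supported in $[1,a]\times\Xi$. For a small $\delta>0$ we define an odd increasing function $\psi=\psi(\cdot,y)$ by
\begin{align*}
\psi(t)&=at+\delta\beta(t,y)&&\text{on }[1,a],&
\psi(t)&=\rho\,(\psi|_{[1,a]})^{-1}(t)&&\text{on }[a,\rho],\\
\psi(t)&=\psi(\rho t)/\rho&&\text{on }]0,1],&
\psi(t)&=at&&\text{on }[\rho,\infty[.
\end{align*}
It is Lipschitz in $(t,y)$, with gradient $(a,0)+O(\delta)$. It equals $at$ for $y\notin\Xi$, and it has finitely many affine pieces on $\{|t|\ge t_0\}$ for each $t_0>0$. The identity $\psi(\psi(t))=\rho t$ holds on $[1/a,a]$ by definition, and then on $[-a,a]$ by scaling and symmetry. In particular,
\begin{equation}\label{root}
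\psi(\psi(t))=\rho t,\qquad\psi^{-1}(t)=\psi(t)/\rho\qquad\text{for }|t|\le1.
\end{equation}

Put
\[\Phi_j(x)=x_{j+1}+\psi(x_j,y),\qquad\Phi=\med(\Phi_0,\Phi_1,\Phi_2),\qquad E=\{\Phi<0\},\qquad\Sigma=\{\Phi=0\}.\]
The gradient of $\Phi_j$ is orthogonal to $d_{j+2}$ and close to $n_j$. So it belongs to $\mathcal N$ if $\delta$ is small. The function $\Phi$ increases at rate at least $1$ along $d$. Hence the condition $x-\eta(x)d\in\Sigma$ defines a Lipschitz function $\eta$, and $E=\{\eta<0\}$. Almost everywhere, $\nabla\eta$ is one of the vectors $\nabla\Phi_j/(d\cdot\nabla\Phi_j)$. Therefore
\begin{equation}\label{normal}
c\le w\cdot\nabla\eta=\varphi(\nabla\eta)\le C\qquad\text{a.e.}
\end{equation}

A point lies on $\Sigma$ exactly when $\Phi_j=0$ and $\Phi_{j+1}\Phi_{j+2}\le0$ for some $j$. Thus $\Sigma$ is the union of the segments
\[R_j(t,y):\qquad x_j=t,\quad x_{j+1}=-\psi(t),\quad x_{j+2}\text{ between }-\psi^{-1}(t)\text{ and }\psi(\psi(t)),\]
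which we call \emph{rulings}. We orient $R_j(t,y)$ by $d_{j+2}$ and parametrize it by $x_{j+2}$. At an interior point of a ruling only one $\Phi_j$ vanishes, so such a point lies on no other ruling. A ruling is \emph{active} if $0<|t|<1$ and $y\in\Xi$. Apart from those with $t=0$, which are single points, the other rulings fill finitely many flat polyhedral pieces.

\smallskip\noindent\emph{Step 3. The datum.}
Put
\[\Lambda_j(x)=\rho x_j+\rho^{-1}x_{j+1}-2x_{j+2},\qquad\Lambda=\med(\Lambda_0,\Lambda_1,\Lambda_2).\]
These functions increase along $d$ at the rate $\rho+\rho^{-1}-2>0$. By \eqref{root}, an active ruling $R_j(t,y)$ has its ends at $x_{j+2}=\rho^{-1}x_{j+1}$ and $x_{j+2}=\rho x_j$. So $\Lambda_j$ is positive on its first half and negative on its second half. If $t>0$, then on the whole ruling
\[\Lambda_{j+1}\le-\rho\psi(t)-t<0,\qquad\Lambda_{j+2}\ge\psi(t)+t/\rho>0,\]
and for $t<0$ the signs are reversed. Hence $\Lambda$ has the sign of $\Lambda_j$ on the ruling.

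Let $A$ be the union of all translates of active rulings by multiples of $d$. Define
\[\sigma=\sgn\Lambda\ \text{ in }A,\qquad\sigma=\sgn\eta\ \text{ outside }A,\qquad B=\{\sigma<0\}.\]
By the last sentence of Step~2, the sets $\R^N\setminus A$ and $E\setminus A$ are polyhedral up to null sets. So $B$ is polyhedral. The function $\sigma$ is nondecreasing along $d$. The active rulings form a bounded set, so there is $T>0$ such that $\sigma=\sgn\eta$ wherever $|\eta|\ge T$.

\smallskip\noindent\emph{Step 4. A field along the rulings.}
Consider a translate $R+hd$ of an active ruling. On it $\eta=h$. Let $\sigma_0$ be $1$ on its first half and $-1$ on its second half, and let $\bar\sigma$ be the mean of $\sigma$ over it. If $h>0$, then $\sigma\ge\sigma_0$. Moreover $\Lambda>0$ near the midpoint, so $\bar\sigma>0$. If $h<0$, the opposite inequalities hold. In both cases the function $\frac12(\sigma-\sigma_0-\bar\sigma)$ has mean zero and modulus at most $1$.

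Let $\zeta$ be the primitive of
\[\sigma_0+\tfrac12(\sigma-\sigma_0-\bar\sigma)\]
along the segment that vanishes at both ends. The primitive of $\sigma_0$ is the distance to the nearer end, and it dominates the modulus of the primitive of the second term. Hence $0\le\zeta\le C$.

Put $Z=\zeta d_{j+2}$ on the translates of the active rulings $R_j(t,y)$, and $Z=0$ outside $A$. A line parallel to $d_{j+2}$ contains at most one such translate, because $t+\psi(t)=x_j-x_{j+1}$ on it. By Fubini's theorem, the distributional divergence of $Z$ is the derivative of $\zeta$ along the segments. Thus $\sigma-\dv Z$ equals $\frac12(\sigma-\sigma_0+\bar\sigma)$ in $A$ and $\sgn\eta$ outside $A$. We conclude that, almost everywhere,
\begin{equation}\label{sign}
\sigma-\dv Z\text{ has the sign of }\eta,\qquad|\sigma-\dv Z|\ge\tfrac12\text{ where }|\eta|\ge T.
\end{equation}

\smallskip\noindent\emph{Step 5. Calibration.}
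Since $0\le\zeta\le C$, we have $w-\kappa Z\in W$ for a small $\kappa>0$. Take a smooth compactly supported $\theta\colon\R\to[0,1]$ that equals $1$ on $[-T,T]$ and varies so slowly that $|\theta'(\eta)|\,w\cdot\nabla\eta\le\kappa/4$. The field
\[z=\theta(\eta)\,(w-\kappa Z)\]
takes values in $W$. As $\eta$ is constant on translated rulings,
\[\dv z+\kappa\sigma=\theta'(\eta)\,w\cdot\nabla\eta+\kappa\theta(\eta)(\sigma-\dv Z)+\kappa(1-\theta(\eta))\sigma .\]
By \eqref{sign}, this function is negative a.e.\ in $E$ and positive a.e.\ outside $E$.

Let $\Omega=\{b+rw:b\in D,\ |r|<H\}$, where $D$ is an open cube in $w^\perp$. We take $D$ so large that it contains the projection of the compact support of $\theta(\eta)Z$. By \eqref{normal} we can then take $H$ so large that $\Sigma$ separates the two bases of $\Omega$ and $\theta(\eta)=0$ near and beyond them. Near the lateral boundary $z$ is parallel to $w$. So the normal trace of $z$ on $\partial\Omega$ vanishes, and
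\[\Per(F)\ge\int_F\dv z\dd x\qquad\text{for all }F\subset\Omega.\]
For $F=E\cap\Omega$ both sides equal $|w|\,\Hd^{N-1}(D)$. On the left this follows from \eqref{normal}. On the right we integrate $w\cdot\nabla(\theta\circ\eta)$ along lines parallel to $w$, and use that $\dv Z$ has mean zero on each translated ruling. Consequently
\[\J_{\kappa\sigma}(F)\ge\int_F(\dv z+\kappa\sigma)\dd x\ge\int_{E\cap\Omega}(\dv z+\kappa\sigma)\dd x=\J_{\kappa\sigma}(E\cap\Omega),\]
and the second inequality is strict unless $F=E\cap\Omega$. For $\lambda=1/(2\kappa)$ we have $\kappa\sigma=(\frac12-\chi_B)/\lambda$ a.e. By Lemma~\ref{levels}, $\{u>\frac12\}=E\cap\Omega$.

If this set agreed a.e.\ with a semialgebraic set, then its Lipschitz boundary $\Sigma\cap\Omega$ would be semialgebraic. Fix $y$ with $\beta(\cdot,y)\not\equiv0$. For this $y$, the section of $\Sigma\cap\Omega$ by $\{x_2=0,\ 0<x_0<1\}$ is the curve $x_1=-\psi(x_0,y)$. It has infinitely many corners, so it is not semialgebraic.
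\end{proof}

\section{Examples}
The first example displays the nonconstant pieces of Theorem~\ref{main} in the setting proposed in \cite{LMM}.

\begin{ex}
Let $W=\{|x_2|\le1,\ \sqrt3|x_1|+|x_2|\le2\}$ be the regular hexagon and tile the plane by its translates. Let $\Omega$ contain $W$ and its six closed neighbours. Take a bounded datum with $u_0=0$ in $W$, $u_0=1$ in the three lower neighbours and $u_0=-1$ in the three upper ones. We claim that for $\lambda<\frac14$
\[u(x)=-\frac{\lambda\sgn x_2}{2-|x_2|}\qquad\text{in }W.\]
Let $|s|\le\frac12$. By Lemma~\ref{barrier}, $\{u>s\}$ contains the lower neighbours and misses the upper ones. The field
\[z=\Big(\frac{x_1\sgn x_2}{2-|x_2|},\,1\Big)\]
maps $W$ into its top side. Its normal component is $1$ on the three upper sides of $W$ and $-1$ on the three lower ones. So, up to a constant, the contribution of a set $F\subset W$ to $\J_{(s-u_0)/\lambda}$ is at least $\int_F(\dv z+s/\lambda)$. Equality holds for the sets $W\cap\{x_2<h\}$. Since $\dv z=\sgn x_2/(2-|x_2|)$ increases with $x_2$, we get $\{u>s\}\cap W=\{-\lambda\dv z>s\}$, as claimed. The cell breaks along a diagonal and both halves bend.
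\end{ex}

\begin{ex}
For the $l^1$ norm in $\R^3$, the construction of section~\ref{higher} needs no small parameter, since $\mathcal N$ is the whole positive octant. Let $d_0,d_1,d_2$ be the standard basis and let $\rho=3$. We can use the odd piecewise affine function $\psi$ that maps each term of the sequence
\[\dots,\ \tfrac13,\ \tfrac23,\ 1,\ 2,\ 3,\ 6,\ 9,\ 18,\ \dots\]
to the next one, because $\psi(\psi(t))=3t$. Near the origin the datum is the characteristic function of the cone where at least two of the three linear forms $3x_j+\frac13x_{j+1}-2x_{j+2}$ are negative. The level set $\{u>\frac12\}$ consists of the points where at least two of the three functions $x_{j+1}+\psi(x_j)$ are negative. Near the origin it is invariant under dilation by $3$ and has infinitely many facets.
\end{ex}

\section{Conclusions}
The theorem of \cite{LMM} combines two properties, and they turn out to have different ranges. Preservation of step functions holds in every dimension, but only for parallelotopes. A finite description of the minimizer for all polyhedral data, with polyhedral level sets, holds for every crystalline anisotropy, but only in the plane. There the constant pieces have to be supplemented by finitely many algebraic profiles whose level lines are parallel to sides of the Wulff shape.

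Two questions are not settled here. Theorem~\ref{main} concerns the minimization problem, and we do not know whether the planar flow \eqref{flow} keeps level sets polygonal for a general polygon $W$. Also, our bound $K$ depends on the angles and distances in the grid. We do not know whether it can be made to depend only on the number of lines and the number of sides of $W$.

\end{document}
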